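\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks
\begin{document}
\title{\bf Global solutions and exact expansion rate for planar radiative magnetohydrodynamics with arbitrary heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free boundary problem of planar radiative magnetohydrodynamics is shown to have a global classical solution for large data and every smooth positive heat conductivity $\kappa(\rho,\theta)$, with no growth condition from above or below. The pointwise bounds of density and temperature do not depend on $\kappa$. Each free boundary has an asymptotic speed, and the length of the domain grows exactly linearly in time. If $\inf\kappa>0$, the density multiplied by time converges uniformly to a positive profile.
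\end{abstract}

\section{Introduction}
A hot ionized gas, such as the outer layer of a star, is driven by radiation and magnetic fields as well as by its own pressure. In the equilibrium diffusion approximation, radiation contributes to the pressure, the internal energy and the heat conductivity. If the flow depends on one space variable and the longitudinal magnetic field equals one, the equations are
\begin{subequations}\label{euler}
\begin{align}
&\rho_t+(\rho u)_x=0,\qquad x_-(t)<x<x_+(t),\\
&(\rho u)_t+(\rho u^2+p+\tfrac12|\bb|^2)_x=\lambda u_{xx},\\
&(\rho\bw)_t+(\rho u\bw-\bb)_x=\mu\bw_{xx},\\
&\bb_t+(u\bb-\bw)_x=\nu\bb_{xx},\\
&(\rho e)_t+(\rho eu)_x+pu_x=(\kappa\theta_x)_x+\lambda u_x^2+\mu|\bw_x|^2+\nu|\bb_x|^2.
\end{align}
\end{subequations}
Here $\rho,u,\theta$ are the density, longitudinal velocity and temperature, and $\bw,\bb\in\mathbb R^2$ are the transverse velocity and magnetic field. The state equations are
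\begin{equation}
p=R\rho\theta+\frac a3\theta^4,\qquad e=C_v\theta+\frac a\rho\theta^4,
\end{equation}
and $R,C_v,a,\lambda,\mu,\nu$ are positive constants. The end points move with the fluid and are free of normal stress:
\begin{equation}\label{eulerbc}
x_\pm'=u,\qquad(\lambda u_x-p,\bw,\bb,\theta_x)=0\qquad\text{at }x=x_\pm(t).
\end{equation}

Qin and Yao \cite{QY} solved \eqref{euler}--\eqref{eulerbc} globally for large data when
\begin{equation}\label{growth}
\kappa_1(1+\theta^q)\le\kappa(\rho,\theta)\le\kappa_2(1+\theta^q),\qquad q\ge0,
\end{equation}
and obtained the upper bound $x_+(t)-x_-(t)\le C(1+t)$. The radiative conductivity involves the opacity, which need not follow a power law. The aim of this paper is to remove \eqref{growth} altogether and to replace the upper bound by an asymptotic formula.

We first recall related results. For fixed boundaries, Zhang and Xie \cite{ZX} required $q>5/2$. Free boundary problems were treated under power growth conditions by Chen and Wang \cite{CW} for real gases in a magnetic field, and by Umehara and Tani \cite{UT} for radiative and reactive gases. The weakest growth hypothesis we know of for the radiative system is in the recent work of Guo and Song \cite{GS} on large perturbations of weak shocks on the half-line. There $\kappa$ depends on $\theta$ only and $\liminf_{\theta\to\infty}\kappa>0$. Without radiation, constant and power law conductivities are covered by L\"u, Shi and Xiong \cite{LSX} and Li and Liu \cite{LL}, and the case $\kappa\equiv0$ by Li and Li \cite{LiLi}. The expansion of an ideal gas without radiation or magnetic field was studied by Nagasawa \cite{Nag}, and Zlotnik \cite{Z} proved two-sided linear bounds for the volume of symmetric gas flows.

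When $\kappa$ is bounded below, the entropy dissipation controls the maximum of the temperature. When $\kappa\equiv0$, the pressure solves an ordinary differential equation along particle paths. For a general $\kappa$ neither tool is available. Our substitute is Lemma \ref{level}, which says that in one dimension heat conduction cannot move a temperature profile without dissipating a comparable amount, whatever the conductivity is. The reason is that hot and cold paths in the space-time plane cannot cross. This gives the pressure almost half a time derivative. A duality argument then bounds the total stress, and the maximum principle bounds the temperature. For large times we compare the solution with the flow $u=x/t$, $a\theta^4/3=\lambda/t$ by the relative entropy method \cite{D,FN}, corrected by a term that captures the decay of Alfv\'en waves.

We also use the representation of the specific volume going back to Kazhikhov and Shelukhin \cite{KS}, the transverse effective flux of \cite{LiLi}, Nash's argument for heat kernels \cite{Nash}, and a heat flux estimate of Kawohl's type \cite{Kaw}.

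The results are stated in Section 2. Global existence is proved in Section 3, and the expansion is studied in Section 4.

\section{Preliminaries and Main Results}
We take the total mass to be one, and choose the frame in which the center of mass rests at the origin. With $y=\int_{x_-(t)}^x\rho\,d\xi\in[0,1]$ and $v=1/\rho$, the problem becomes
\begin{subequations}\label{sys}
\begin{align}
v_t&=u_y,\\
u_t&=\Big(\frac{\lambda u_y}v-p-\frac12|\bb|^2\Big)_y,\label{equ}\\
\bw_t&=\Big(\bb+\frac{\mu\bw_y}v\Big)_y,\label{eqw}\\
(v\bb)_t&=\Big(\bw+\frac{\nu\bb_y}v\Big)_y,\label{eqb}\\
e_t+pu_y&=\Big(\frac{\kappa\theta_y}v\Big)_y+\frac{\lambda u_y^2+\mu|\bw_y|^2+\nu|\bb_y|^2}v,\label{eqe}
\end{align}
\end{subequations}
where now $\kappa=\kappa(v,\theta)$, together with
\begin{gather}
(v,u,\bw,\bb,\theta)|_{t=0}=(v_0,u_0,\bw_0,\bb_0,\theta_0),\qquad\int_0^1u_0\,dy=0,\\
(\lambda u_y/v-p,\bw,\bb,\theta_y)|_{y=0,1}=0.\label{bc}
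\end{gather}
The position $x(y,t)$ satisfies $x_y=v$, $x_t=u$ and $\int_0^1x\,dy=0$. The data are called \emph{compatible} if they satisfy \eqref{bc} and the right sides of \eqref{eqw} and \eqref{eqb} vanish initially at $y=0,1$. This is necessary for a classical solution to exist.

An integral without limits is taken over $0<y<1$. We write $\Omega_T=[0,1]\times[0,T]$ and
\begin{gather*}
F_x=\frac{F_y}v,\qquad\|F\|^2=\int|F|^2,\qquad\|F\|_v^2=\int v|F|^2,\qquad\|F\|_\infty=\sup_y|F|,\\
L(t)=\int v=x_+(t)-x_-(t),\qquad E_0=\int\Big(e+\frac{u^2+|\bw|^2+v|\bb|^2}2\Big)\Big|_{t=0}.
\end{gather*}

\begin{theorem}\label{thm1}
Let $\kappa\in C^2((0,\infty)^2)$ be any positive function and let $\alpha\in(0,1)$. Suppose that the data are compatible, $v_0,\theta_0>0$ on $[0,1]$, and
\[
(v_0,u_0,\bw_0,\bb_0,\theta_0)\in C^{1+\alpha}([0,1])\times C^{2+\alpha}([0,1])^6.
\]
Then \eqref{sys}--\eqref{bc} has a unique global solution with $v,\theta>0$ and
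\[
(v,v_y,v_t)\in C^{\alpha,\alpha/2}(\Omega_T)^3,\qquad(u,\bw,\bb,\theta)\in C^{2+\alpha,1+\alpha/2}(\Omega_T)^6
\]
for every $T>0$. Moreover, with constants independent of $\kappa$,
\[
C(T)^{-1}\le v,\theta\le C(T)\ \text{ on }\Omega_T,\qquad C^{-1}(1+t)\le L(t)\le C(1+t)\ \text{ for }t\ge0.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Assume the hypotheses of Theorem \ref{thm1}.

{\rm(i)} There is $U\in W^{1,1}(0,1)$, with $\int U=0$ and $V:=U'\ge0$, such that for every $0<\gamma<1/8$
\begin{equation}\label{conv}
\int\Big|\frac v{1+t}-V\Big|+\|u-U\|+\|\bw\|+\|\bb\|_v+\int v\Big|\frac a3\theta^4-\frac\lambda{1+t}\Big|\le\frac{C_\gamma}{(1+t)^\gamma},
\end{equation}
where $C_\gamma$ is independent of $\kappa$. In particular $x_-(t)/t\to U(0)$, $x_+(t)/t\to U(1)$ and
\[
x_+(t)-x_-(t)=\ell t+O(t^{1-\gamma}),\qquad\ell=U(1)-U(0).
\]
The speed $\ell$ is positive, and
\begin{equation}\label{speed}
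E_0=\frac12\|U\|^2+3\lambda\ell,\qquad\sqrt{144\lambda^2+8E_0}-12\lambda\le\ell\le\frac{E_0}{3\lambda}.
\end{equation}

{\rm(ii)} If in addition $\inf\kappa>0$, then $V$ is continuous and positive on $[0,1]$, $v/(1+t)\to V$ uniformly, and
\[
C^{-1}(1+t)\le v\le C(1+t),\qquad\int_0^\infty\Big(\Big\|\frac a3\theta^4-\frac\lambda{1+t}\Big\|_\infty+\|\bb\|_\infty^2\Big)dt<\infty.
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2}(i) allow $\kappa=\rho^m\theta^q$ for all real $m,q$, as well as $\kappa=\exp(\pm\theta)$ and oscillating laws. Part (ii) covers \eqref{growth} and $\kappa=\kappa_1+\kappa_2\theta^q/\rho$, so all conclusions hold in the setting of \cite{QY}.
\end{remark}

\begin{remark}
As in \cite{QY}, the assumption $a>0$ is used in the proofs. We do not claim that the exponent $1/8$ in the error term is optimal, and we do not decide whether (ii) can fail when $\inf\kappa=0$.
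\end{remark}

Local existence and uniqueness in the above class are standard: they follow from the linear theory in \cite{LSU} and a contraction argument, see \cite{QY,UT}. The existence time depends on the data only through their norms and the lower bounds of $v_0,\theta_0$. No growth condition is involved, since only the values of $\kappa$ near the range of $(v_0,\theta_0)$ matter. Theorem \ref{thm1} is therefore reduced to a priori estimates.

\section{Some a priori estimates}
Fix a solution on $\Omega_T$ in the class of Theorem \ref{thm1}. Positive constants $c,C$ depend on the data and on $R,C_v,a,\lambda,\mu,\nu$, and $C(T)$ depends also on an upper bound for $T$. They do not depend on $\kappa$, except in Subsections \ref{high} and \ref{point}. Energy identities whose derivation passes through a mixed derivative $\partial_y\partial_t$ are justified by averaging in time. Put
\begin{gather*}
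P=p+\tfrac12|\bb|^2,\qquad\sigma=\lambda u_x-P,\qquad\bG=\bb+\mu\bw_x,\\
Q=\kappa\theta_x,\qquad\Pi=\mu|\bw_x|^2+\nu|\bb_x|^2,\qquad\Lambda(t)=\|u_x\|_\infty.
\end{gather*}
Then $u_t=\sigma_y$, $\bw_t=\bG_y$, and $\sigma=Q=0$ at $y=0,1$. Equation \eqref{eqe} reads
\begin{equation}\label{temp}
e_\theta\theta_t=Q_y+f,\qquad f=v(\lambda u_x^2-\theta p_\theta u_x+\Pi),
\end{equation}
where $e_\theta=C_v+4av\theta^3$ and $\theta p_\theta=p+a\theta^4$.

\subsection{Upper bound of density and length of the domain}
\begin{lemma}\label{basic}
The total energy equals $E_0$ at all times. For $0\le s\le t\le T$,
\begin{gather}
c\le v(y,s)\le Cv(y,t),\qquad\int(vP+\theta^4)\le C,\label{mono}\\
L(t)\le C(1+t),\qquad\int_0^t\!\!\int\theta^4\le C\ln(2+t).\label{upper}
\end{gather}
\end{lemma}
\begin{proof}
Testing \eqref{eqw} and \eqref{eqb} with $\bw$ and $\bb$ gives
\begin{equation}\label{trans}
\frac12\frac d{dt}\big(\|\bw\|^2+\|\bb\|_v^2\big)+\int v\Pi=-\frac12\int vu_x|\bb|^2.
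\end{equation}
Adding \eqref{equ} tested with $u$ and the integral of \eqref{eqe}, we obtain conservation of energy. The function $h=\int_0^yu\,dy'$ is thus bounded. It vanishes at $y=0,1$ and satisfies $h_t=\sigma$. Hence
\begin{equation}\label{W}
\lambda(\ln W)_t=P>0,\qquad W:=v\exp(-h/\lambda).
\end{equation}
Since $W$ is comparable to $v$, \eqref{mono} follows. Also $\frac d{dt}\int W\le C\int vP\le C$, and Jensen's inequality gives $\int_0^t\!\int P\le\lambda\ln\int W+C$. This proves \eqref{upper}.
\end{proof}

\begin{lemma}\label{length}
One has $L(t)\ge c(1+t)$.
\end{lemma}
\begin{proof}
Dividing \eqref{temp} by $\theta$, and testing \eqref{equ} with $x$, we find
\begin{gather}
\frac d{dt}\int\Big(C_v\ln\theta+R\ln v+\frac43av\theta^3\Big)=\int v\Big(\frac{\lambda u_x^2+\Pi}\theta+\frac{\kappa\theta_x^2}{\theta^2}\Big),\label{entropy}\\
\frac d{dt}\Big(\lambda L+\int xu\Big)=\int(u^2+vP).\label{virial}
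\end{gather}
Since $\int v\theta^4\le C$ and $L\ge c$, the entropy is at most $CL^{1/4}$, and $\int v\theta\le CL^{3/4}$. By \eqref{mono},
\[
\int_0^t\|\bw\|_\infty^2\,ds\le C\int_0^t\Big(\int v\theta\Big)\Big(\int\frac{v\Pi}\theta\Big)ds\le CL(t).
\]
As $|x|\le L$, \eqref{virial} gives $\int_0^t\!\int(u^2+vP)\le CL(t)$. Integrating the inequality $E_0\le C\int(u^2+vP)+\|\bw\|_\infty^2$ in time, we get $E_0t\le CL(t)$.
\end{proof}

\subsection{Reduction to a bound of the stress}
Set
\begin{gather*}
\Sigma=1+\int_0^T\|\sigma\|_\infty^2dt,\qquad N=1+\int_0^T\Lambda^2dt,\\
Y=\int v\Pi,\qquad Z=\|\bw_t\|^2+\|\bb_t\|_v^2.
\end{gather*}

\begin{lemma}\label{magnetic}
We have
\[
\sup_{[0,T]}(Y+\|\bb\|_\infty^4)+\int_0^TZ\,dt\le C(T)N,\qquad\int_0^T(\|\Pi\|_\infty+\|\bb\|_\infty^4)dt\le C(T)N^{3/4}.
\]
\end{lemma}
\begin{proof}
Let $\cY=\frac12Y+\int v\bb\cdot\bw_x$, so that $\frac14Y-C\le\cY\le Y+C$. Testing \eqref{eqw} with $\bw_t$ and \eqref{eqb} with $\bb_t$ yields
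\[
\cY'+Z=-\frac12\int vu_x\Pi+\int v(2\bw_x-u_x\bb)\cdot\bb_t,
\]
and therefore
\begin{equation}\label{Y}
\cY'+\frac12Z\le-\frac12\int vu_x\Pi+CY+\|u_x\bb\|_v^2.
\end{equation}
By \eqref{trans},
\[
Y=-\int(\bw\cdot\bw_t+v\bb\cdot\bb_t+vu_x|\bb|^2)\le C(Z^{1/2}+\Lambda).
\]
Thus $\cY'+\frac14Z\le C(1+\Lambda^2)$. The first assertion follows, because
\begin{equation}\label{bsup}
\|\bb\|_\infty^2\le2\|\bb\|_v\|\bb_x\|_v\le CY^{1/2}.
\end{equation}
Next apply $\|F\|_\infty^2\le L^{-1}\|F\|_v^2+2\int|F||F_y|$ to $\bG$ and $\bb_x$. Since $v\ge c$, $\bG_y=\bw_t$ and $\nu\bb_{xx}=\bb_t+u_x\bb-\bw_x$, we get
\begin{align}
\|\bG\|_\infty^2&\le C(1+Y)+C(1+Y)^{1/2}Z^{1/2},\notag\\
\|\bb_x\|_\infty^2&\le CY+CY^{1/2}\big(Z^{1/2}+\|u_x\bb\|_v\big).\label{bxsup}
\end{align}
Hence $\|\Pi\|_\infty+\|\bb\|_\infty^4\le C(1+Z+\Lambda^2)^{3/4}$, and H\"older's inequality gives the second assertion.
\end{proof}

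\begin{lemma}\label{max}
One has
\[
N+\sup_{[0,T]}\|P\|_\infty+\int_0^T\big(\|P\|_\infty^2+\|\Pi\|_\infty\big)dt\le C(T)\Sigma.
\]
\end{lemma}
\begin{proof}
Since $0\le P-\frac a3\theta^4\le C\theta+\frac12|\bb|^2$, Young's inequality gives
\[
\frac fv=\frac1\lambda(\sigma+P)\Big(\sigma+\frac12|\bb|^2-a\theta^4\Big)+\Pi\le-c\theta^8+C(1+\sigma^2+|\bb|^4)+\Pi.
\]
At a spatial maximum of $\theta$ we have $Q_y\le0$, also at an end point by \eqref{bc}. If $\theta\ge1$, then $c\le4v\theta^3/e_\theta\le C$. So the Lipschitz function $m=\max\{1,\|\theta\|_\infty^4\}$ satisfies, almost everywhere,
\[
m'+cm^2\le C\big(1+\|\sigma\|_\infty^2+\|\bb\|_\infty^4+\|\Pi\|_\infty\big).
\]
With Lemma \ref{magnetic} this gives $\sup\|P\|_\infty+\int_0^T\|P\|_\infty^2dt\le C(T)(\Sigma+N^{3/4})$. As $\lambda u_x=\sigma+P$, the same bound holds for $N$. Hence $N\le C(T)\Sigma$, and the lemma follows.
\end{proof}

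\subsection{Time increments of temperature and pressure}
Let $\psi=\theta+\theta^4$, let $\Theta$ be the inverse of $\theta\mapsto\theta+\theta^4$, and put
\[
H(y,t,k)=\frac{C_v+4av(y,t)\Theta(k)^3}{1+4\Theta(k)^3}.
\]
Then \eqref{temp} takes the form
\begin{equation}\label{psi}
H(y,t,\psi)\psi_t=Q_y+f.
\end{equation}
Since $v\ge c$ and $\Theta(4k)\le4\Theta(k)$,
\begin{equation}\label{H}
H\le Cv,\qquad|H_t|\le\Lambda H,\qquad c\le\frac{H(y,t,k')}{H(y,t,k)}\le C\quad(k\le k'\le4k).
\end{equation}

\begin{lemma}\label{diss}
The function $B(t)=\int(|Q\psi_y|+\psi|f|+\Lambda v\psi^2)$ satisfies $\int_0^TB\,dt\le C(T)\Sigma$.
\end{lemma}
\begin{proof}
We have $\int v\psi\le C(T)$, $\psi\le C(1+P)$ and $|f|\le Cv(\Lambda^2+P^2+\Pi)$. So Lemma \ref{max} bounds the last two terms. For the first one, use $Q\psi_y\ge0$, \eqref{H} and
\[
\frac d{dt}\int\!\!\int_0^\psi kH\,dk\,dy+\int Q\psi_y=\int\psi f+\int\!\!\int_0^\psi kH_t\,dk\,dy.\qedhere
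\]
\end{proof}

The next lemma is the key to the paper.

\begin{lemma}\label{level}
Let $0\le s<t\le T$, $\int_s^t\Lambda\,d\tau\le1$ and $0<\delta\le k$. Let $A$ be the set of $y\in(0,1)$ for which one of the values $\psi(y,s),\psi(y,t)$ is less than $k$ and the other is greater than $k+3\delta$. Then
\begin{equation}\label{key}
\int_AH(y,s,k)\,dy\le C\int_s^t\!\!\int\Big[1_{\{k<\psi<k+3\delta\}}\Big(\frac{|Q\psi_y|}{\delta^2}+\frac{|f|}\delta\Big)+\Lambda v1_{\{\psi>k\}}\Big].
\end{equation}
\end{lemma}
\begin{proof}
We use only \eqref{psi}, \eqref{H} and $Q|_{y=0,1}=0$. These are preserved when time is reversed and $Q,f$ change sign. So we may replace $A$ by the open set $\{\psi(\cdot,s)>k+3\delta,\ \psi(\cdot,t)<k\}$.

Work in $\mathcal R=[0,1]\times[s,t]$, with its relative topology and time variable $\tau$. For $j=1,2,3$ choose $0\le\chi_j\in C_c^\infty((k+(j-1)\delta,k+j\delta))$ with integral one and $\delta\chi_j+\delta^2|\chi_j'|\le C$. Define
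\begin{gather*}
g_j=\int_0^\psi\chi_j(\xi)H(y,\tau,\xi)\,d\xi,\qquad\bar g_j=\int_0^\infty\chi_j(\xi)H(y,\tau,\xi)\,d\xi,\\
J_j=\chi_j(\psi)Q,\qquad F_j=\chi_j(\psi)f-\chi_j'(\psi)Q\psi_y.
\end{gather*}
By \eqref{H}, each $\bar g_j(y,\tau)$ is comparable to $H(y,s,k)$, and $|\partial_\tau\bar g_j|\le\Lambda\bar g_j$. By \eqref{psi},
\begin{equation}\label{g}
|\partial_\tau g_j-\partial_yJ_j-F_j|\le\Lambda g_j,\qquad|\partial_\tau(\bar g_j-g_j)+\partial_yJ_j+F_j|\le\Lambda(\bar g_j-g_j).
\end{equation}
It suffices to bound the left side of \eqref{key} by $C\iint_{\mathcal R}(|F_1|+|F_2|+|F_3|+\Lambda g_2)$. Consider the disjoint open sets
\[
O_+=\{\psi>k+2\delta\},\qquad O_-=\{\psi<k+\delta\}.
\]
A \emph{path} will mean the graph of a continuous function $y=\eta(\tau)$.

\emph{Step 1. Points not joined to the opposite side.} Let $\omega$ be the indicator of the points of $O_+$ that cannot be joined to $\{\tau=t\}$ by a path in $O_+$. In particular $\omega=0$ at $\tau=t$. Take an open rectangle contained in $O_+$. If $\omega=0$ at one of its points $(y,\tau)$ with $\tau<t$, the path from that point stays in the rectangle for a short time. Joining other points to this path by segments, we see that $\omega=0$ at all points of the rectangle with time at most $\tau$. The same conclusion is clear if $\tau=t$. Thus on each such rectangle $\omega$ is a nondecreasing function of $\tau$ alone.

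The supports of $g_3$ and $J_3$ are compact in $O_+$. Take a finite smooth partition of unity $\{\varphi_i\}$ near these supports, subordinate to such rectangles, and put $\tilde g=g_3\exp\int_s^\tau\Lambda$. The monotonicity of $\omega$ and the boundary condition for $Q$ give
\[
\Big[\int\omega\varphi_i\tilde g\Big]_{\tau=s}^{\tau=t}\ge\iint_{\mathcal R}\omega\,\partial_\tau(\varphi_i\tilde g),\qquad\int\omega\,\partial_y(\varphi_iJ_3)=0.
\]
Summing over $i$ and using \eqref{g}, we obtain
\[
\int(\omega g_3)(y,s)\,dy\le C\iint_{\mathcal R}|F_3|.
\]
On $A$ we have $g_3(\cdot,s)=\bar g_3(\cdot,s)$. So the points $y\in A$ for which $(y,s)$ is not joined to $\{\tau=t\}$ in $O_+$ contribute at most $C\iint|F_3|$ to \eqref{key}. Apply the same argument backward in time to $\bar g_1-g_1$ and $O_-$. It shows that the points $y\in A$ for which $(y,t)$ is not joined to $\{\tau=s\}$ in $O_-$ contribute at most $C\iint|F_1|$.

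\emph{Step 2. One front.} For each remaining $z\in A$ there are paths $\eta_\pm$ in $O_\pm$, defined on $[s,t]$, with $\eta_+(s)=z=\eta_-(t)$. They never meet. We treat those $z$ for which $\eta_-<\eta_+$; the others are treated by reflection in $y$. Put
\[
I_z=(\eta_-(s),\eta_+(t))\ni z,\qquad\mathcal R_z=\{\eta_-(\tau)<y<\eta_+(\tau)\}.
\]
Let $\hat g$ equal $0$ for $y\le\eta_-$, $g_2$ in $\mathcal R_z$, and $\bar g_2$ for $y\ge\eta_+$. This function is $C^1$, since $g_2=0$ on $O_-$ and $g_2=\bar g_2$ on $O_+$. Define
\[
n_-(\tau)=\int_0^z\hat g\,dy,\qquad n_+(\tau)=\int_z^1(\bar g_2-\hat g)\,dy,\qquad d=n_+-n_-.
\]
Both $n_\pm$ are nonnegative. If $\eta_+(\tau)\le z$, then $n_+=0$. Otherwise $n_-\le\int_{\eta_-}^{\eta_+}g_2\,dy$. Since $J_2$ vanishes near both paths, \eqref{g} gives
\[
|d'|\le\int_{\eta_-}^{\eta_+}|F_2|\,dy+\Lambda(n_++n_-)\le\Lambda|d|+\int_{\eta_-}^{\eta_+}(|F_2|+2\Lambda g_2)\,dy.
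\]
Moreover,
\[
d(s)=-\int_{\eta_-(s)}^zg_2(y,s)\,dy\le0,\qquad d(t)=\int_z^{\eta_+(t)}(\bar g_2-g_2)(y,t)\,dy\ge0.
\]
Apply Gr\"onwall's inequality in both directions from a zero of $d$. As $g_2(\cdot,s)=\bar g_2(\cdot,s)$ and $g_2(\cdot,t)=0$ on $A$, we find
\begin{equation}\label{front}
\int_{A\cap I_z}H(y,s,k)\,dy\le C\big(d(t)-d(s)\big)\le C\iint_{\mathcal R_z}(|F_2|+\Lambda g_2).
\end{equation}

\emph{Step 3. Covering.} Suppose that $z<z'$ and $I_z\cap I_{z'}=\emptyset$. The right boundary of $\mathcal R_z$ starts strictly to the left of the left boundary of $\mathcal R_{z'}$. The former lies in $O_+$ and the latter in $O_-$, so they never meet, and $\mathcal R_z\cap\mathcal R_{z'}=\emptyset$. Any compact subset of $A\cap\bigcup_zI_z$ has a minimal finite cover by intervals $I_z$. Such a cover splits into two families of pairwise disjoint intervals. Summing \eqref{front} over each family and exhausting by compact sets completes the proof.
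\end{proof}

For $r\le t\le T$ let
\[
X(t,r)=\int v(y,t-r)\,|P(y,t)-P(y,t-r)|^2\,dy,
\]
and let $X(t,r)=0$ for $t<r$.

\begin{lemma}\label{incr}
For $0<r\le\frac12\Sigma^{-1/2}$,
\[
\int_0^TX(t,r)\,dt\le C(T)\,\Sigma\,r\ln\frac1r.
\]
\end{lemma}
\begin{proof}
Write $s=t-r$, $[F]=F(\cdot,t)-F(\cdot,s)$ and $\epsilon(t)=\int_s^t\Lambda\,d\tau$. By Lemma \ref{max}, $\int_r^T\epsilon^2dt\le C(T)r^2\Sigma$. If $\epsilon(t)>1$, then \eqref{mono} gives
\[
X(t,r)\le C\epsilon(t)\big(\|P(t)\|_\infty+\|P(s)\|_\infty\big).
\]
These times contribute at most $C(T)r\Sigma$.

Now let $\epsilon(t)\le1$, and integrate \eqref{key} over $\{(\delta,k):r<\delta<k\}$. On the right only $\delta<k<\psi$ contributes, and $\psi\le C(T)\Sigma\le C(T)r^{-2}$. The result is therefore at most $C(T)\ln(1/r)\int_s^tB\,d\tau$.

On the left, fix $y$, let $\psi_-\le\psi_+$ be the two values of $\psi$, and put $\Delta=\psi_+-\psi_-$. If $\Delta\ge24r$, then $y\in A$ whenever
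\[
\Delta/24<\delta<\Delta/12,\qquad\Delta/2<k-\psi_-<3\Delta/4.
\]
For these pairs $\psi_+/2<k<\psi_+$, so $y$ contributes at least $cH(y,s,\psi_+)\Delta^2$. If $\Delta<24r$, then $H(y,s,\psi_+)\Delta^2\le Cr^2v(y,s)$. With $\theta_+=\Theta(\psi_+)$ we have $\Delta\ge(1+\theta_+^3)|[\theta]|$, and hence
\[
v(y,s)[\theta^4]^2+[\theta]^2\le\big(1+4v(y,s)\theta_+^3\big)|[\theta]|\,\Delta\le CH(y,s,\psi_+)\Delta^2.
\]
We conclude that
\[
\int\big(v(y,s)[\theta^4]^2+[\theta]^2\big)\le C(T)\Big(r^2+\ln\frac1r\int_s^tB\,d\tau\Big).
\]
The values $v(y,\tau)$, $s\le\tau\le t$, are comparable, and
\[
|[\theta/v]|\le\frac{|[\theta]|+C\epsilon(t)\theta(y,t)}{v(y,s)}.
\]
Also $\|\bb\|_\infty^2\le C(T)\Sigma^{1/2}$ by Lemmas \ref{magnetic} and \ref{max}. It follows that
\[
X(t,r)\le C(T)\Big(r^2+\ln\frac1r\int_s^tB\,d\tau+\epsilon(t)^2+r\Sigma^{1/2}\int_s^tZ\,d\tau\Big).
\]
Integrate in $t$, and use Lemmas \ref{magnetic}--\ref{diss} and $r\Sigma^{1/2}\le1$.
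\end{proof}

\subsection{Upper and lower bounds of density and temperature}
Fix $t\in(0,T]$ and $0\le\phi^0\in C_c^\infty(0,1)$ with $\int v(y,t)\phi^0=1$. Let $\phi\ge0$ be the classical solution of the backward problem
\[
v\phi_\tau+\lambda\phi_{yy}=0\quad(0\le\tau\le t),\qquad\phi|_{y=0,1}=0,\qquad\phi|_{\tau=t}=\phi^0.
\]
The following bounds require no upper bound of $v$.

\begin{lemma}\label{dual}
There are $r_0\in(0,\frac12]$ and $C$, independent of $\kappa$, $t$ and $\phi^0$, such that at time $t-r$, for $0<r\le\min\{t,r_0\}$,
\[
\int v\phi\le C,\qquad\|\phi\|_\infty\le Cr^{-1/2},\qquad\|\phi_y\|^2+\int_0^{t-r}\|\phi_\tau\|_v^2\,d\tau\le Cr^{-3/2}.
\]
\end{lemma}
\begin{proof}
Let $K$ be the supremum of $\int v\phi$ over this range, and let $I(r)=\|\phi_y(t-r)\|^2$. Then
\[
-I'=\frac2\lambda\|\phi_\tau\|_v^2,\qquad\lambda I=\int v\phi\phi_\tau\le(K\|\phi\|_\infty)^{1/2}\|\phi_\tau\|_v.
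\]
As $v\ge c$, we have $\|\phi\|_\infty^{3/2}\le\frac32\int\phi^{1/2}|\phi_y|\le C(KI)^{1/2}$. Hence $-I'\ge cK^{-4/3}I^{5/3}$, which gives $I\le CK^2r^{-3/2}$ and $\|\phi\|_\infty\le CKr^{-1/2}$.

To bound $K$, use \eqref{W} and $\phi_y|_{y=1}\le0\le\phi_y|_{y=0}$:
\[
\frac d{d\tau}\int W\phi\ge-\lambda\int\exp(-h/\lambda)\phi_{yy}\ge-\int\exp(-h/\lambda)\,u\phi_y\ge-CKr^{-3/4}.
\]
Thus $K\le C+CKr_0^{1/4}$, and $K\le C$ if $r_0$ is small. The bound for $\phi_\tau$ follows by integrating the identity for $I'$.
\end{proof}

\begin{lemma}\label{bounds}
We have $\Sigma\le C(T)$, and $C(T)^{-1}\le v,\theta\le C(T)$ on $\Omega_T$.
\end{lemma}
\begin{proof}
Let $P^*=P(\cdot,t)$ and $\Phi(\tau)=\int\phi(\lambda u_y-vP^*)$. Then $\Phi(t)=\int v\phi^0\sigma$. The equations for $u$ and $\phi$ give
\[
\Phi'=\int v\phi_\tau(P-P^*)-\int\phi u_yP^*.
\]
Put $r_*=r_0\Sigma^{-1/2}$ and $s=\max\{t-r_*,0\}$. By \eqref{mono}, $\int v(y,\tau)P^*\le C$ for $\tau\le t$. Lemmas \ref{dual} and \ref{max} therefore give $|\Phi(s)|\le C(T)S(t)$, where
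\[
S(t)=r_*^{-3/4}\quad(t\ge r_*),\qquad S(t)=\min\{t^{-1/2},\Sigma\}\quad(t<r_*).
\]
In the first case we integrated $\int\phi u_y$ by parts, and in the second we used the boundedness of $u_0'$.

Integrate $\Phi'$ over $[s,t]$, splitting the range of $t-\tau$ at the points $r_j=2^{-j}r_*$, $j\ge1$. Taking the supremum over $\phi^0$, we get
\begin{align*}
\|\sigma(t)\|_\infty\le{}&C(T)S(t)+C\int_0^{t-s}r^{-1/2}\Lambda(t-r)\,dr\\
&+C\sum_{j\ge1}r_j^{-3/4}\Big(\int_{r_j}^{2r_j}X(t,r)\,dr\Big)^{1/2}.
\end{align*}
By Lemma \ref{incr}, the norm in $L^2(0,T)$ of the $j$th summand is at most $C(T)\Sigma^{1/2}r_j^{1/4}(\ln(1/r_j))^{1/2}$. Minkowski's inequality now yields
\[
\Sigma\le C(T)\Big(r_*^{-3/2}+\ln(2\Sigma)+r_*\Sigma+r_*^{1/2}\Sigma\ln\frac1{r_*}\Big)\le C(T)\Sigma^{3/4}\ln(2\Sigma).
\]
Hence $\Sigma\le C(T)$. Lemma \ref{max} bounds $P$ and $\theta$ from above, and \eqref{W} then bounds $v$. Finally, at a spatial minimum of $\theta$, \eqref{temp} gives $e_\theta\theta_t\ge-v\theta^2p_\theta^2/(4\lambda)$. So $(1/\min_y\theta)'\le C(T)$ almost everywhere.
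\end{proof}

\subsection{Higher order derivatives}\label{high}
The pair $(v,\theta)$ now lies in a fixed compact subset of $(0,\infty)^2$. In this subsection, constants may depend on $T$ and on the restriction of $\kappa$ to this set.

\begin{lemma}\label{H1}
The functions $v,u,\bw,\bb,\theta$ are bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, and
\[
\sup_{\Omega_T}|v_y|+\|\theta_y\|_{L^6(\Omega_T)}\le C.
\]
\end{lemma}
\begin{proof}
Lemma \ref{magnetic} covers $\bw$ and $\bb$, and Lemma \ref{diss} bounds $\theta_y$ in $L^2(\Omega_T)$. From
\begin{equation}\label{vy}
(\lambda v_y/v-u)_t=P_y=p_vv_y+p_\theta\theta_y+\bb\cdot\bb_y
\end{equation}
and Gr\"onwall's inequality we get $\|v_y\|\le C$.

With $\tilde\kappa=\kappa/v$ one has $Q_t=(\tilde\kappa\theta_t)_y+\tilde\kappa_v(u_y\theta_y-v_y\theta_t)$. Hence
\[
\frac12\frac d{dt}\|Q\|^2+\int\tilde\kappa\theta_t(e_\theta\theta_t-f)\le C\Lambda\|Q\|^2+C\|Q\|_\infty\|\theta_t\|.
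\]
Here
\[
\|Q\|_\infty^2\le C\|Q\|(\|\theta_t\|+\|f\|),\qquad\|f\|^2\le C(1+\Lambda^2)(1+\|\sigma\|^2)+C\|\Pi\|_\infty.
\]
We also have $|(vP)_t|\le C(|\theta_t|+\Lambda+|\bb_t|)$ and
\[
\frac d{dt}\|\sigma\|_v^2+2\lambda\|u_t\|^2=-\int u_y\sigma^2-2\int\sigma(vP)_t.
\]
So $M=1+\|Q\|^2+\|\sigma\|_v^2$ satisfies
\[
M'+c(\|\theta_t\|^2+\|u_t\|^2)\le C(1+\Lambda^2)M+C(\|\Pi\|_\infty+Z).
\]
Gr\"onwall's inequality proves the first assertion, and then $\int_0^T\|Q\|_\infty^4dt\le C$. This bounds $\theta_y$ in $L^6(\Omega_T)$. Integrating \eqref{vy} for fixed $y$ bounds $v_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use the linear $W^{2,1}_q$ and Schauder estimates of \cite[Chapter IV]{LSU}. By Lemma \ref{H1}, all unknowns are bounded in $C^{1/2,1/4}(\Omega_T)$. The Schauder estimate for
\[
h_t=\lambda h_{yy}/v-P,\qquad h|_{y=0,1}=0,
\]
bounds $u_y=h_{yy}$, so $v$ is Lipschitz. The equations for $\bw,\bb$ then have H\"older continuous leading coefficients and bounded lower order coefficients. Hence $\bw,\bb$ are bounded in $W^{2,1}_q$ for all $q<\infty$.

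Next, $|e_\theta\theta_t-\tilde\kappa\theta_{yy}|\le C(1+\theta_y^2)$, and the right side is bounded in $L^3$. So $\theta$ is bounded in $W^{2,1}_3$, then $\theta_y$ in every $L^q$, and then $\theta$ in every $W^{2,1}_q$. By embedding, $P,\bw_y,\bb_y,\theta_y$ are bounded in $C^{\alpha,\alpha/2}$. The same follows for $u,u_y$ from the equation for $h$, and for $v_y$ from the linear ordinary differential equation \eqref{vy}.

The Schauder estimates now bound $u,\bw,\bb,\theta$ in $C^{2+\alpha,1+\alpha/2}(\Omega_T)$. All bounds stay finite as $T$ increases to any finite limit, so the local solution is global. The stated inequalities are those of Lemmas \ref{basic}, \ref{length} and \ref{bounds}.
\end{proof}

\section{Expansion of the free boundaries}
In this section we shift time so that the data are given at $t=1$. Thus $ct\le L(t)\le C_1t$. Put
\[
\bar\theta(t)=\Big(\frac{3\lambda}{at}\Big)^{1/4},\qquad\zeta=\frac\theta{\bar\theta},\qquad\text{so that}\quad\frac a3\theta^4=\frac\lambda t\zeta^4,\quad\int v(\zeta+\zeta^4)\le Ct.
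\]

\subsection{Decay of the relative entropy}
Define
\begin{align*}
\cG&=\bar\theta\int\Big(C_v(\zeta-1-\ln\zeta)+R\ln\frac{C_1t}v\Big),\\
\cF&=\frac12\Big(\Big\|u-\frac xt\Big\|^2+\|\bw\|^2+\|\bb\|_v^2\Big)+\frac\lambda t\int v(3\zeta^4-4\zeta^3+1)+\cG,\\
\cD&=\frac1t\Big\|u-\frac xt\Big\|^2+\frac1{2t}\|\bb\|_v^2+\frac\lambda{t^2}\int v(\zeta-1)(\zeta^3-1)\\
&\qquad+\int v\Big(\frac{\lambda(u_x-\zeta/t)^2+\Pi}\zeta+\frac{\bar\theta\kappa\theta_x^2}{\theta^2}\Big).
\end{align*}
By Jensen's inequality $\cG\ge0$. Since $3\zeta^4-4\zeta^3+1=(\zeta-1)^2(3\zeta^2+2\zeta+1)$,
\begin{equation}\label{poly}
(\zeta^2-1)^2\le3\zeta^4-4\zeta^3+1\le3(\zeta-1)(\zeta^3-1).
\end{equation}
So all terms of $\cF$ and $\cD$ are nonnegative. With $D=(t\cD)^{1/2}$, the Cauchy--Schwarz inequality and \eqref{bc} give
\begin{equation}\label{D}
\int v\Big(\Big|u_x-\frac1t\Big|+|\bw_x|+|\bb_x|\Big)+\|\bw\|_\infty+\|\bb\|_\infty+\|\bb\|_v\le CD.
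\end{equation}

\begin{lemma}\label{rel}
One has
\[
\cF'+\cD+\frac{\cG}{4t}=\frac{C_v-4R}{4t}\int(\theta-\bar\theta).
\]
\end{lemma}
\begin{proof}
Let $\mathcal S=\int\big(C_v(1+\ln\zeta)+R\ln\frac v{C_1t}+\frac43av\theta^3\big)$. Then
\[
\bar\theta\mathcal S=\frac{4\lambda}t\int v\zeta^3+C_v\int\theta-\cG,\qquad\cF=E_0+\Big(\frac{\|x\|^2}{2t^2}-\frac1t\int xu+\frac{\lambda L}t\Big)-\bar\theta\mathcal S.
\]
Write $\xi=tu_x$. By \eqref{virial}, the derivative of the bracket is
\[
-\frac1t\Big\|u-\frac xt\Big\|^2-\frac1{2t}\|\bb\|_v^2-\frac Rt\int\theta+\frac\lambda{t^2}\int v(2\xi-1-\zeta^4).
\]
By \eqref{entropy},
\[
-(\bar\theta\mathcal S)'=\frac{\bar\theta\mathcal S}{4t}-\frac{C_v-4R}{4t}\bar\theta-\int v\Big(\frac{\lambda\xi^2}{t^2\zeta}+\frac\Pi\zeta+\frac{\bar\theta\kappa\theta_x^2}{\theta^2}\Big).
\]
Add these expressions and use
\[
2\xi-1-\zeta^4+\zeta^3-\frac{\xi^2}\zeta=-\frac{(\xi-\zeta)^2}\zeta-(\zeta-1)(\zeta^3-1).\qedhere
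\]
\end{proof}

The dissipation controls $\|\bw\|^2/t$ only with a constant that depends on the data. To obtain a universal rate we use the exchange between transverse kinetic and magnetic energy, as one does for a damped wave equation.

\begin{lemma}\label{cross}
There are a time $t_1\le C$ and a function $\mathcal C(t)$ such that $|\mathcal C|\le Ct^{1/2}\cF$ and
\[
\mathcal C'\ge\|\bw\|^2-2\|\bb\|_v^2-t\cD\qquad(t\ge t_1).
\]
\end{lemma}
\begin{proof}
Let $z=L^{-1}\int_0^yv\,dy'$. By \eqref{D},
\[
|z_t|=\frac1L\Big|\int_0^yv\Big(u_x-\frac1t\Big)dy'-z\int v\Big(u_x-\frac1t\Big)\Big|\le\frac{CD}t.
\]
For small $\varepsilon>0$ choose a smooth $\chi:[0,1]\to[0,1]$ which vanishes at $0$ and $1$, equals one on $[\varepsilon,1-\varepsilon]$, and has total variation two. Set
\[
\bA=\int_0^y\chi(z)v\bb\,dy'-z\int\chi(z)v\bb,\qquad\mathcal C=\int\bw\cdot\bA.
\]
Since $\int v|\bb|\le L^{1/2}\|\bb\|_v$, we have $|\mathcal C|\le Ct^{1/2}\cF$.

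The function $\bA$ vanishes at $y=0,1$, and $\bA_x=\chi\bb-\bar\bb$, where $\bar\bb=L^{-1}\int\chi v\bb$ satisfies $|\bar\bb|\le L^{-1/2}\|\bb\|_v$. H\"older's inequality gives
\[
\int v\zeta|\bb|^2\le Ct^{1/4}\|\bb\|_\infty^{1/2}\|\bb\|_v^{3/2}\le Ct^{1/4}D^2,
\]
so $\int v|\bw_x||\bb|\le Ct^{-3/8}D^2$. Therefore
\begin{equation}\label{cross1}
\int\bw_t\cdot\bA=-\int v(\bb+\mu\bw_x)\cdot(\chi\bb-\bar\bb)\ge-2\|\bb\|_v^2-Ct^{-3/8}D^2.
\end{equation}

On the other hand, \eqref{eqb} gives
\begin{gather*}
\bA_t=\chi(z)(\bw+\nu\bb_x)+\mathbf E(y)-z\mathbf E(1)-z_t\int\chi v\bb,\\
\mathbf E(y)=\int_0^y\chi'(z)\big(z_tv\bb-z_y(\bw+\nu\bb_x)\big)dy'.
\end{gather*}
The set $\Gamma=\{y:z\notin(\varepsilon,1-\varepsilon)\}$ consists of two intervals adjacent to the boundary, and $\int_\Gamma v\,dy=2\varepsilon L$. Hence
\[
\sup_\Gamma|\bw|^2\le C\cD\int_\Gamma v\zeta\,dy\le C\varepsilon^{3/4}D^2.
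\]
Using also $z_y=v/L$ and $\|\bb\|_v\le C$, we obtain
\[
|\bA_t-\bw-\nu\chi\bb_x|\le(C\varepsilon^{3/8}+C_\varepsilon t^{-1/2})D.
\]
By \eqref{mono}, $\int|\bb_x|\le C(\cD\int\zeta/v)^{1/2}\le Ct^{-3/8}D$. Consequently
\[
\int\bw\cdot\bA_t\ge\|\bw\|^2-(C\varepsilon^{3/8}+C_\varepsilon t^{-3/8})D^2.
\]
Add \eqref{cross1}, fix $\varepsilon$ small, and then take $t_1$ large.
\end{proof}

\begin{lemma}\label{decay}
For every $0<\beta<1/4$,
\[
\sup_{t\ge1}t^\beta\cF(t)+\int_1^\infty t^\beta\cD\,dt\le C_\beta.
\]
\end{lemma}
\begin{proof}
Let $\tilde\cF=\cF-\mathcal C/(8t)$, so that $|\tilde\cF-\cF|\le Ct^{-1/2}\cF$. A term by term comparison, using \eqref{poly}, shows that
\[
\frac34\cD+\frac{\cG}{4t}+\frac{\|\bw\|^2}{8t}-\frac{\|\bb\|_v^2}{4t}\ge\frac{\cF}{4t}.
\]
By Lemmas \ref{rel} and \ref{cross}, for $t\ge t_1$,
\[
\tilde\cF'+\frac18\cD+\Big(\frac1{4t}-Ct^{-3/2}\Big)\cF\le\frac Ct\int(\theta+\bar\theta).
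\]
So there is $t_\beta\le C_\beta$ such that, for $t\ge t_\beta$, we have $\tilde\cF\ge\cF/2$ and
\[
(t^\beta\tilde\cF)'+\frac18t^\beta\cD\le Ct^{\beta-1}\int(\theta+\bar\theta).
\]
By \eqref{upper}, $\int_t^{2t}\!\int\theta\le Ct^{3/4}(\ln2t)^{1/4}$, so the right side is integrable on $[1,\infty)$. On $[1,t_\beta]$ we use $\cF'+\cD\le C$, which follows from Lemma \ref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Take $\beta=2\gamma$. By \eqref{D} and Lemma \ref{decay},
\[
\int_t^\infty\!\!\int\Big|\partial_\tau\frac v\tau\Big|\,dy\,d\tau\le C\int_t^\infty\Big(\frac{\cD}\tau\Big)^{1/2}d\tau\le C_\gamma t^{-\gamma}.
\]
So $v/t$ converges in $L^1$, at this rate, to some $V\ge0$. Since $x_y=v$ and $\int x=0$, the function $x/t$ converges uniformly, at the same rate, to the primitive $U$ of $V$ with mean zero. By \eqref{poly},
\[
\frac1t\int v|\zeta^4-1|\le C\Big(\frac1t\int v(\zeta^2-1)^2\Big)^{1/2}\le C\cF^{1/2}.
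\]
Together with Lemma \ref{decay}, this proves \eqref{conv} and the statements about $x_\pm$.

In particular $\int av\theta^4\to3\lambda\ell$. Since $\zeta\le2(\zeta-1-\ln\zeta)+2$, we also have $\int\theta\le C\cG+2\bar\theta\to0$. Conservation of energy now gives the identity in \eqref{speed}. The function $U$ has mean zero and oscillation $\ell$, so $\|U\|^2\le\ell^2/4$. Thus $3\lambda\ell\le E_0\le3\lambda\ell+\ell^2/8$, which gives the bounds for $\ell$.
\end{proof}

\subsection{Uniform convergence of the rescaled density}\label{point}
From now on $\inf\kappa>0$, and constants may depend on this infimum.

\begin{lemma}\label{press}
We have $v\ge ct$ and
\[
\int_1^\infty\Big(\frac1t\|\zeta^4-1\|_\infty+\Big\|p-\frac\lambda t\Big\|_\infty\Big)dt\le C.
\]
\end{lemma}
\begin{proof}
Let $n=\|\zeta^2-1\|_\infty$ and $\mathcal Q=t^{5/4}\cF\cD$. Since $\|\zeta^2-1\|_v^2\le Ct\cF$ and $\|\theta_x/\theta\|_v^2\le Ct^{1/4}\cD$,
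\[
n^2\le\frac1L\|\zeta^2-1\|_v^2+4\int v|\zeta^2-1|\,\zeta^2\frac{|\theta_x|}\theta\le C\cF+C(1+n)\mathcal Q^{1/2}.
\]
Hence $n^2\le C(\cF+\mathcal Q^{1/2}+\mathcal Q)$. Lemma \ref{decay} with $\beta=1/5$ gives $\int_t^{2t}\mathcal Q\,d\tau/\tau\le Ct^{-3/20}$. H\"older's inequality on dyadic intervals then shows that $\int_1^\infty(n+n^2)\,dt/t\le C$. As $\|\zeta^4-1\|_\infty\le2n+n^2$, the first integral is bounded.

By \eqref{W},
\begin{equation}\label{rep}
\lambda\ln\frac{v(y,t)}t=\lambda\ln v_0(y)+h(y,t)-h(y,1)+\int_1^t\Big(P(y,\tau)-\frac\lambda\tau\Big)d\tau.
\end{equation}
Since $P\ge\lambda\zeta^4/t$, it follows that $v\ge ct$. Then $R\theta/v\le Ct^{-5/4}(1+n)$, which is integrable as well.
\end{proof}

\begin{lemma}\label{bint}
One has $\int_1^\infty\|\bb\|_\infty^2\,dt\le C$.
\end{lemma}
\begin{proof}
Let $\cN=\|u_x-1/t\|_v^2$. Test \eqref{equ} with $u-x/t$ and add \eqref{trans}. The terms containing $u_x|\bb|^2$ cancel, leaving
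\[
\frac12\frac d{dt}\Big(\Big\|u-\frac xt\Big\|^2+\|\bw\|^2+\|\bb\|_v^2\Big)+\lambda\cN+Y\le\int v\Big(p-\frac\lambda t\Big)\Big(u_x-\frac1t\Big).
\]
Since $\int v|p-\lambda/t|\le C$, the right side is at most $\frac\lambda2\cN+C\|p-\lambda/t\|_\infty$. Thus
\begin{equation}\label{integ}
\int_1^\infty(\cN+Y+\cD)\,dt\le C.
\end{equation}

Next, $\|\bG\|_\infty\le L^{-1/2}\|\bG\|_v+\|\bw_t\|$. Each point lies in an interval of $v\,dy$-measure $\inf_tL>0$. Averaging $\bb=\bG-\mu\bw_x$ over this interval gives $\|\bb\|_\infty\le\|\bG\|_\infty+CY^{1/2}$. As $\|\bb\|_v^2/L\le C\cD$, we obtain
\begin{equation}\label{bfinal}
\|\bb\|_\infty^2+\|\bw_x\|_\infty^2\le C(Z+Y+\cD).
\end{equation}

Put $\mathcal M=Y+\cD+\cN(1+Y)$. By \eqref{bsup},
\[
\|u_x\bb\|_v^2\le2t^{-2}\|\bb\|_v^2+2\cN\|\bb\|_\infty^2\le C\mathcal M.
\]
So \eqref{bxsup} and \eqref{bfinal} give $\|\Pi\|_\infty\le C(Z+\mathcal M)$, and
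\[
-\int vu_x\Pi\le\int v\Big|u_x-\frac1t\Big|\Pi\le(\cN Y\|\Pi\|_\infty)^{1/2}\le\frac12Z+C\mathcal M.
\]
Now \eqref{Y} becomes $\cY'+\frac14Z\le C\mathcal M$. By \eqref{integ} and Gr\"onwall's inequality, $Y$ is bounded and $\int_1^\infty Z\,dt\le C$. The lemma follows from \eqref{bfinal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
By Lemmas \ref{press} and \ref{bint}, the integral in \eqref{rep} converges absolutely and uniformly in $y$ as $t\to\infty$. By part (i), $h(y,t)\to\int_0^yU\,dy'$ uniformly. So $\ln(v/t)$ is bounded and converges uniformly to a continuous function, which must be $\ln V$. The remaining assertion is contained in the same two lemmas.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CW} G.-Q. Chen and D. Wang, Global solutions of nonlinear magnetohydrodynamics with large initial data, J. Differential Equations 182 (2002), 344--376.
\bibitem{D} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.
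\bibitem{FN} E. Feireisl and A. Novotn\'y, Weak--strong uniqueness property for the full Navier--Stokes--Fourier system, Arch. Ration. Mech. Anal. 204 (2012), 683--706.
\bibitem{GS} C. Guo and X. Song, Stability of viscous shocks in planar non-isentropic radiative magnetohydrodynamics on the half-line with large initial perturbations, arXiv:2612.09845.
\bibitem{Kaw} B. Kawohl, Global existence of large solutions to initial boundary value problems for a viscous, heat-conducting, one-dimensional real gas, J. Differential Equations 58 (1985), 76--103.
\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.
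\bibitem{LL} Jing Li and Z. Liu, Large-time behavior for one-dimensional planar compressible magnetohydrodynamic equations on unbounded domains, arXiv:2609.20126.
\bibitem{LiLi} Jinkai Li and M. Li, Global well-posedness of planar MHD system without heat conductivity, arXiv:2506.18057.
\bibitem{LSX} B. L\"u, X. Shi and C. Xiong, Global existence of strong solutions to the planar compressible magnetohydrodynamic equations with large initial data in unbounded domains, arXiv:2009.09860.
\bibitem{Nag} T. Nagasawa, On the asymptotic behavior of the one-dimensional motion of the polytropic ideal gas with stress-free condition, Quart. Appl. Math. 46 (1988), 665--679.
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958), 931--954.
\bibitem{QY} X. Qin and Z.-A. Yao, Global solutions to planar magnetohydrodynamic equations with radiation and large initial data, Nonlinearity 26 (2013), 591--619; arXiv:1110.6057.
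\bibitem{UT} M. Umehara and A. Tani, Global solution to the one-dimensional equations for a self-gravitating viscous radiative and reactive gas, J. Differential Equations 234 (2007), 439--463.
\bibitem{ZX} J. Zhang and F. Xie, Global solution for a one-dimensional model problem in thermally radiative magnetohydrodynamics, J. Differential Equations 245 (2008), 1853--1882.
\bibitem{Z} A. Zlotnik, On the rate of the volume growth for symmetric viscous heat-conducting gas flows with a free boundary, Abstr. Appl. Anal. 2006, Article ID 16071.
\end{thebibliography}
\end{document}
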